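\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Convexity and Birkhoff's Conjecture for the Restricted Three-Body Problem on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We prove Birkhoff's retrograde orbit conjecture for the symmetric restricted three-body problem on $\mathbb S^2$ studied by Arsie and Y\i lmaz. At every energy below the first critical value, each primary is encircled by a retrograde orbit, and every such orbit bounds a disk-like global surface of section. The main step is a regularization in which all these energy hypersurfaces are strictly convex. No computer assistance is used.

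Dynamical convexity and Birkhoff's conjecture extend, on the whole subcritical range, to an open set of motions of the primaries, including unequal masses. They are not automatic on the sphere in the following sense: for any two distinct masses there are circular motions of the primaries for which dynamical convexity fails below the first critical value.

\section{Introduction}

A global surface of section turns the flow on a three-dimensional energy level into an area-preserving map. In 1915 Birkhoff \cite{Bi} found a retrograde periodic orbit around each primary of the planar circular restricted three-body problem, at energies below the first critical value. He conjectured that it bounds a disk-like global surface of section.

The symplectic approach to this question has two stages. The first is to show that the regularized energy levels are of contact type, which was done in the plane by Albers, Frauenfelder, van Koert and Paternain \cite{AFKP}. The second is to control the Conley--Zehnder indices of all periodic orbits, so that the theory of Hofer, Wysocki and Zehnder \cite{HWZ} applies. Convexity was first used for this purpose in \cite{AFFHK}, near a very light primary. Liu and Salom\~ao reached the whole subcritical range for nearly equal masses \cite{LS1}, for Hill's lunar problem \cite{LS2} and for very small mass ratios \cite{LS3}.

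On the sphere, the equilibria and the dynamics near special solutions have been studied in \cite{Ki,MS,APV,ABG}. Arsie and Y\i lmaz \cite{AY} carried out the first stage for two equal masses rotating on a circle of radius $1/\sqrt2$. We call this the \emph{standard configuration}. Using validated numerics, they proved the contact property below and slightly above the first critical value, and obtained a periodic orbit. They left open the existence of a disk-like global surface of section, and the behaviour of less symmetric configurations.

We answer the first question affirmatively, for every subcritical energy. In the standard configuration the doubly covered regularized components are strictly convex in explicit coordinates (Theorem~\ref{thm:convex}). This gives, in particular, a proof by hand of the subcritical contact property. For all configurations near the standard one the components are dynamically convex up to the first critical value (Theorem~\ref{thm:open}), and Birkhoff's conjecture holds (Theorem~\ref{thm:birkhoff}). To our knowledge these are the first global surfaces of section for the restricted problem on a curved surface. On the second question, we show that dynamical convexity is false for some configurations (Theorem~\ref{thm:fail}). In the plane it is expected for all masses \cite{LS1}.

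Our plan follows Liu and Salom\~ao, who proved convexity in elliptic coordinates \cite{LS1} and after a change of magnetic gauge \cite{LS2}. We use sphero-conical coordinates, which are classical in the two-center problem on the sphere \cite{GMT}. The difficulty is that the Coriolis field is strong: along the arc joining the primaries, its derivative is as large as the concavity of the speed. It is also not a sum of functions of the separate coordinates, as it is in the plane. We choose a gauge which moves part of this derivative to the mixed entries of the Hessian. A completion of squares, linear in the potential, then treats all energies at once.

Section 2 collects the results we quote. Section 3 constructs the regularization and Section 4 proves convexity. Section 5 treats nearby configurations, Section 6 proves Birkhoff's conjecture for them, and Section 7 gives the counterexample.

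\section{Preliminaries on Dynamical Convexity}

Let $\Sigma\subset\mathbb R^4$ be a compact regular level of a function $K$. If $\Sigma$ is star-shaped, that is, transverse to the radial vector field, then its Hamiltonian flow is a reparametrized Reeb flow on the tight three-sphere. We call $\Sigma$ \emph{strictly convex} if it bounds a convex body and its second fundamental form is definite.

A periodic orbit has a transverse rotation number $\rho$ with respect to a global trivialization. Its Conley--Zehnder index is at least $3$ exactly when $\rho>1$. To compute $\rho$, transport a Lagrangian plane $L\subset T\Sigma$ by the linearized flow. The complex determinant of a basis of $L$ then makes on average $\rho$ turns per period, and its argument $\varphi$ satisfies
\begin{equation}\label{eq:trace}
\dot\varphi=\operatorname{tr}(K''|_L).
\end{equation}

\begin{definition}
A Reeb flow on $\mathbb S^3$ or $\mathbb RP^3$ is \emph{dynamically convex} if $\rho>1$ for every contractible periodic orbit. A \emph{disk-like global surface of section} is an embedded disk bounded by a periodic orbit, whose interior is transverse to the flow and is met infinitely often, in both time directions, by every other orbit. In $\mathbb RP^3$ the boundary covers the orbit twice and the disk is called \emph{rational}.
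\end{definition}

\begin{theorem}[Hofer--Wysocki--Zehnder \cite{HWZ}]\label{thm:HWZ}
The flow on a strictly convex hypersurface in $\mathbb R^4$ is dynamically convex. A dynamically convex Reeb flow on $\mathbb S^3$ has two or infinitely many simple periodic orbits.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{H}, \cite[Corollaries 1.8, 1.9]{HS}}]\label{thm:HS}
For a dynamically convex Reeb flow on $\mathbb S^3$, every unknotted simple periodic orbit of self-linking number $-1$ binds an open book whose pages are disk-like global surfaces of section. On $\mathbb RP^3$ the same holds, with rational disks, for every $2$-unknotted orbit of self-linking number $-1/2$. On $\mathbb RP^3$ there are at least two such orbits, and one of them is elliptic or parabolic.
\end{theorem}

Here a knot is $2$-unknotted if its double cover bounds an immersed disk with embedded interior.

\section{The Hamiltonian and Its Regularization}

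Use coordinates $(X,Y,Z)$ on the unit sphere, in a frame rotating about the $Z$-axis with angular velocity $\omega>0$. Place masses $m_1,m_2$, with $m_1+m_2=1$, at
\[
\boldsymbol q_1=(-\sin\theta_1,0,\cos\theta_1),\qquad \boldsymbol q_2=(\sin\theta_2,0,\cos\theta_2),\qquad 0<\theta_i<\pi/2 .
\]
They form a relative equilibrium when
\begin{equation}\label{eq:RE}
\omega^2\sin2\theta_1=\frac{2m_2}{\sin^2(\theta_1+\theta_2)},\qquad
\omega^2\sin2\theta_2=\frac{2m_1}{\sin^2(\theta_1+\theta_2)} .
\end{equation}
Thus the \emph{configuration} $(\theta_1,\theta_2)$ determines $m_1,m_2,\omega$ smoothly. If $d_i$ is the distance to $\boldsymbol q_i$, the Hamiltonian of the third body is
\[
H=\tfrac12\big|p-\omega(X\,dY-Y\,dX)\big|^2-\Omega,\qquad
\Omega=m_1\cot d_1+m_2\cot d_2+\tfrac12\omega^2(1-Z^2).
\]
Let $c_1$ be its smallest critical value. For $c<c_1$ the Hill region $\{\Omega+c\ge0\}$ consists of two punctured disks around the primaries. The standard configuration is $\theta_1=\theta_2=\pi/4$. It has $m_i=1/2$, $\omega=1$ and $c_1=-1$, attained over the north pole \cite{AY}. Since the primaries can be relabelled, we work near $\boldsymbol q_1$.

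\subsection{Sphero-conical coordinates}

Put $\theta=(\theta_1+\theta_2)/2$ and $k=\tan^2\theta$. Define functions $u,a,b$ of $x$ and $\sigma,C,S$ of $y$, with initial values $(0,1,1)$ in both cases, by
\[
u'=ab,\quad a'=kub,\quad b'=-ua,\qquad \sigma'=CS,\quad C'=\sigma S,\quad S'=-k\sigma C .
\]
With $t=u^2$ and $s=\sigma^2$ we have $a^2=1+kt$, $b^2=1-t$, $C^2=1+s$ and $S^2=1-ks$. Let $\ell,\ell'$ be the first positive zeros of $b,S$. In axes in which the primaries are $(\mp\sin\theta,0,\cos\theta)$, consider the map
\[
z=(x,y)\longmapsto(-Cb\sin\theta,\ \sqrt k\,u\sigma,\ Sa\cos\theta),\qquad |x|<2\ell,\ |y|<\ell' .
\]
It is an orientation-preserving double cover of its image, which identifies $z$ with $-z$ and is branched over $\boldsymbol q_1$. Differentiation shows that the metric becomes $k(s+t)(dx^2+dy^2)$. Moreover,
\begin{equation}\label{eq:dist}
\cos d_{1,2}=Sa\cos^2\theta\pm Cb\sin^2\theta,\qquad
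\sin d_{1,2}=(Ca\mp Sb)\sin\theta\cos\theta .
\end{equation}
Hence $\sin d_1\sin d_2=(s+t)\sin^2\theta$, and the functions
\[
W=k(s+t)(\Omega+c),\qquad B=\sqrt2\,\omega k(s+t)Z
\]
are analytic and even in each of $x,y$. Here $Z$ is still the height along the rotation axis.

The form $\omega(X\,dY-Y\,dX)$ has differential $\sqrt2\,B\,dx\wedge dy$. Let $A$ be any primitive of $B\,dx\wedge dy$. Translating the momentum by an exact form and dividing it by $\sqrt2$ is conformally symplectic, and turns $k(s+t)(H-c)$ into
\begin{equation}\label{eq:K}
K=|w|^2-W(z),\qquad w=p-A(z).
\end{equation}
Let $\Sigma_c\subset\mathbb R^4$ be the part of $K^{-1}(0)$ over the Hill disk containing $z=0$. The regularized energy component around $\boldsymbol q_1$ is $\Sigma_c/\{\pm1\}\cong\mathbb RP^3$. Up to a time change, the equations of motion are
\begin{equation}\label{eq:motion}
\ddot x=\tfrac12W_x+B\dot y,\qquad \ddot y=\tfrac12W_y-B\dot x,\qquad \dot z=w .
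\end{equation}
We choose the gauge $A=A_1dx+A_2dy$ given by
\begin{equation}\label{eq:gauge}
A_2''(x)=\tfrac12ub\,(3+5t),\quad A_2(0)=A_2'(0)=0,\qquad A_1=-\int_0^y(B-A_2')\,dy .
\end{equation}

\subsection{The standard configuration}

Now $k=1$, and $u,\sigma$ are lemniscate sines. We abbreviate
\[
r=1-t,\qquad E=CS=\sqrt{1-s^2},\qquad \gamma=\tfrac14(3-t^2),\qquad \delta=-1-c\ge0 .
\]
From \eqref{eq:dist} we get $\Omega=E/(s+t)+(1+s-t+st)/4$. Therefore $B=(s+t)Sa$ and
\begin{equation}\label{eq:W}
W=F-\Lambda-\delta(s+t),\qquad F=\tfrac14r(4+t),\qquad \Lambda=1-E+\gamma s-\tfrac14s^2(1+t).
\end{equation}
In particular,
\begin{equation}\label{eq:signs}
W_t=-\delta-\tfrac14(3+2t-s^2-2st)<0,\qquad W_s=-\delta-\gamma-\frac sE+\frac{s(1+t)}2<0 .
\end{equation}
We also have the identities
\[
\Lambda=\gamma s+\tfrac14rs^2+\tfrac12(1-E)^2,\qquad F-\Lambda=E-\tfrac14(s+t)\big(2+(1-s)(1+t)\big).
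\]
So at every point with $W\ge0$,
\begin{equation}\label{eq:hill}
s\le F/\gamma\le\tfrac52r,\qquad s+t\le2E,\qquad s^2\le\tfrac45 .
\end{equation}
The function $F/\gamma$ decreases with $t$. It is less than $1/2$ at $t=3/4$ and less than $0.41$ at $t=0.8$.

For $\delta>0$ the Hill disk is therefore a compact star-shaped subset of the open square $|x|,|y|<\ell$, and $\Sigma_c$ is smooth and connected. For $\delta=0$ we define $\Sigma_{-1}$ by restricting to $|x|\le\ell$. It has exactly two singular points $\pm\boldsymbol z_*$, lying over $(\pm\ell,0)$. At all its other points $r>0$.

\section{Convexity of the Level Sets}

\begin{theorem}\label{thm:convex}
In the standard configuration, $\Sigma_c$ is strictly convex for every $c<-1$. The critical level $\Sigma_{-1}$ bounds a convex body and has definite second fundamental form away from $\pm\boldsymbol z_*$.
\end{theorem}

The proof occupies this section. All decimals denote exact rational numbers, and $\phi_\pm=\max(\pm\phi,0)$.

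\subsection{Reduction to a quadratic form}

Fix a regular point of $\Sigma_c$, with $c\le-1$. The linear involutions which change the signs of $(x,p_2)$, or of $(y,p_1)$, preserve $K$. So we may assume $x,y\ge0$.

Take a nonzero tangent vector, with position component $e=(e_1,e_2)$, and let $w^\bullet$ be the corresponding variation of $w$. A subscript $e$ denotes a directional derivative. Tangency means $2w\cdot w^\bullet=W_e$, and on this vector
\[
\tfrac12K''=|w^\bullet|^2-w\cdot A_{ee}-\tfrac12W_{ee}.
\]
Put
\[
T=\frac{ua}b,\qquad \mathcal LG=\tfrac12G_{ee}+Te_1G_e+T^2e_1^2G .
\]
Completing the square gives
\begin{equation}\label{eq:hess}
\tfrac12K''=|w^\bullet+Te_1w|^2-\mathcal LF+\mathcal L\Lambda+\delta\mathcal L(s+t)-w\cdot A_{ee}.
\end{equation}

We compute the terms using $t'=2Tr$, $T^2r=t(1+t)$, $t''=2-6t^2$, $s'=2\sigma E$ and $s''=2-6s^2$. Set
\[
\xi=\sigma e_1,\qquad\eta=e_2,\qquad\zeta=w_1e_1,\qquad
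\lambda=\tfrac34(1+t)^2,\qquad n=\gamma-tr=\tfrac14(3-4t+3t^2).
\]
Then
\begin{align*}
-\mathcal LF&=Pe_1^2,\qquad P=\tfrac14r(3+11t+7t^2),\\
\mathcal L(s+t)&=(TCe_1+\sigma Se_2)^2+r(1+2t)e_1^2+(1-2s)(1+s)\eta^2,\\
\mathcal L\Lambda+\lambda\Lambda e_1^2&=M_{11}\xi^2+2Tn_1\xi\eta+M_{22}\eta^2,
\end{align*}
where
\begin{align*}
M_{11}&=(\lambda+T^2)\Lambda/s-\tfrac32t-t^2+\tfrac32t^3-\tfrac14s(1+2t-t^2),\\
n_1&=s+E\big(n-s-\tfrac12rs\big),\\
M_{22}&=3sE+\gamma(1-3s^2)-\tfrac12(1+t)s(3-5s^2).
\end{align*}
By \eqref{eq:gauge}, the magnetic term is
\[
-w\cdot A_{ee}=-w_2A_2''e_1^2+\zeta(I\xi+2D\eta)+w_1B_y\eta^2,
\]
where $D=B_x-A_2''$ and $I=\sigma^{-1}\int_0^yD_x\,dy$. Explicitly,
\begin{gather*}
B_y=a\sigma C(1+r-3s),\qquad D=ubf,\qquad f=S(2+s+3t)-\tfrac12(3+5t),\\
I=a\big[(1-2t)J_1+t(3-4t)J_2\big].
\end{gather*}
Here $J_1$ and $J_2$ are the averages over $[0,\sigma]$ of $C+\frac1C-\frac3{2E}$ and $\frac3C-\frac5{2E}$, regarded as functions of $\sigma$.

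\begin{lemma}\label{lem:coeff}
The following estimates hold on $\Sigma_c$.
\begin{enumerate}
\item[(i)] $P-|w_2A_2''|\ge\lambda(\Lambda+w_1^2)$, and the left side is positive.
\item[(ii)] $0\le n_1\le n$.
\item[(iii)] $M_{11}-2T^2n^2\ge\mu_1-\frac1{12}rs$, where $\mu_1=\frac1{16}(9-12t+26t^2+30t^3-15t^4+18t^5)$.
\item[(iv)] $0\le J_1\le\frac12$ and $|J_2|\le\frac12$, with $J_2\ge0$ if $s\le\frac12$. In particular $|I|\le\frac{17}{32}a$ for $t\le\frac34$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|w_2A_2''|\le\lambda w_2^2+(A_2'')^2/4\lambda$ and $w_2^2\le F-\Lambda-w_1^2$. The identity $4(3+t)(1+t)^2-(3+5t)^2=r^2(3+4t)$ gives $(A_2'')^2/4\lambda\le tr(3+t)/3$. Now
\[
P-\lambda F-\tfrac13tr(3+t)=\tfrac14r\big(\tfrac14t+\tfrac76t^2-\tfrac34t^3\big)\ge0 .
\]
This is positive for $t>0$. For $t=0$ we have $A_2''=0<P$.

(ii) The lower bound follows from $n_1=s(1-E)+E(n-rs/2)$ and $n>r/2$. For the upper bound write $n_1=n-rs/2+(1-E)V$, with $V=s-n+rs/2$. We may assume $V>0$. Maximizing over $t$ gives $V\le(s^2+14s-5)/12$. The inequality $\Lambda\le F$ gives
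\[
4(1-E)\le-2s(1-s)+r\big(4+t(1-s)-s-s^2\big)\le r(5-4s+s^2).
\]
Finally,
\[
(5-4s+s^2)(s^2+14s-5)-24s=s^4+10s^3-56s^2+66s-25\le-45s^2+66s-25<0 .
\]
Hence $(1-E)V\le rs/2$.

(iii) Insert $\Lambda/s\ge\gamma+rs/4$. The terms without $s$ add up to $\mu_1$. The remaining ones add up to $\frac14rs(\lambda-1-2t)$, and $\lambda-1-2t\ge-\frac13$.

(iv) Both integrands are at most $\frac12$, since $C+1/C-2\le s^2/4$ and $1/E\ge1+s^2/2$. By convexity in $s^2$ we have $1/E\le1+1.55s^2$ for $s^2\le\frac45$. So the average of $1/E$ is at most $1+0.31s^2$. By Jensen's inequality the average of $1/C$ is at least $(1+s/3)^{-1/2}$. Thus
\[
J_1\ge2-\tfrac32(1+0.31s^2),\qquad J_2\ge3(1+s/3)^{-1/2}-\tfrac52(1+0.31s^2).
\]
Evaluation at $s^2=\frac45$ and at $s=\frac12$ gives the lower bounds. Lastly, $|1-2t|+t(3-4t)\le\frac{17}{16}$ on $[0,\frac34]$.
\end{proof}

By \eqref{eq:hess} and part (i), we have $\frac12K''\ge\mathcal Q$, where
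\begin{equation}\label{eq:Q}
\begin{split}
\mathcal Q={}&\lambda\zeta^2+\zeta(I\xi+2D\eta)+M_{11}\xi^2+2Tn_1\xi\eta\\
&+\big[M_{22}+\delta(1-2s)(1+s)+w_1B_y\big]\eta^2 .
\end{split}
\end{equation}
We show that $\mathcal Q>0$ whenever $(\xi,\eta,\zeta)\ne0$, treating $s\le\frac12$ and $s\ge\frac12$ separately.

\subsection{The region $s\le1/2$}

Here the term containing $\delta$ is nonnegative, and we discard it. Put $\beta=(B_y)_+$ and $M=M_{22}-|w|(B_y)_-$. The coefficient of $\eta^2$ in \eqref{eq:Q} is at least $M+w_1\beta$.

\begin{lemma}\label{lem:M}
For $s\le\frac12$ we have $M\ge\max(\frac12,n)$ and
\[
M-|w|\beta\ge\nu:=\tfrac18(2-t+2t^2+t^3)-0.005 .
\]
\end{lemma}

\begin{proof}
From $E\ge1-0.54s^2$ and $\gamma\le(1+r)/2$ we obtain
\[
M_{22}\ge\gamma+sg,\qquad g=3.38s^2-1.5s+r(1.5-1.5s-2.5s^2).
\]
The coefficient of $r$ is positive. If $r\ge0.19$, then $g\ge2.905s^2-1.785s+0.285>0$, so $M_{22}\ge\gamma$. If $r\le0.19$, then $g\ge-0.17$ and $\gamma-\frac12\ge0.45r\ge0.18s$, so $M_{22}\ge\frac12$.

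Suppose $B_y<0$, that is, $3s>2-t$. Then $t>\frac12$ and
\[
|w|^2\le F-\gamma s<\tfrac1{12}(6-6t-t^2-t^3).
\]
This forces $t<0.81$ and $|w|^2\le0.8(0.81-t)$. Also $|B_y|\le1.17(t-\frac12)$. Maximizing the product gives $|w||B_y|<0.07$, so $M\ge\gamma-0.07>\frac12$. Thus $M\ge\frac12$ in all cases. For $t\ge\frac13$ we have $n\le\frac12$, and for $t\le\frac13$ we have $M=M_{22}\ge\gamma\ge n$.

Since $\nu<\frac12$, the last assertion needs proof only for $\beta>0$. Then
\[
|w|\beta\le\tfrac12(1+t)(F-\gamma s)+\tfrac12s(1+s)(1+r-3s)^2 .
\]
Hence $M-|w|\beta\ge\frac18(2-t+2t^2+t^3)+sG$, where
\[
G=\big(\tfrac34r-r^2+\tfrac18r^3\big)+\big(1+\tfrac12rt\big)s+(1.88+0.5r)s^2-4.5s^3\ge-\tfrac18+0.8s .
\]
So $sG\ge-0.005$.
\end{proof}

\begin{proposition}\label{prop:I}
If $s\le\frac12$ and $(\xi,\eta,\zeta)\neq0$, then $\mathcal Q>0$.
\end{proposition}

\begin{proof}
Let $\kappa=n_1/M\in[0,1]$ and $\tilde\eta=\eta+\kappa T\xi$. Using $w_1\xi=\sigma\zeta$ and the two lemmas, we get
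\begin{equation}\label{eq:Q2}
\mathcal Q\ge\lambda\zeta^2+\mu\xi^2+\nu\tilde\eta^2+\alpha_1\zeta\xi+2\alpha_2\zeta\tilde\eta ,
\end{equation}
where
\[
\mu=\mu_1-\tfrac1{24}r,\qquad \alpha_1=I-2\kappa TD+\kappa^2T^2\sigma\beta,\qquad \alpha_2=D-\kappa T\sigma\beta .
\]
We have
\begin{equation}\label{eq:mu}
\mu\ge0.44,\qquad \mu\ge\tfrac72t^3 .
\end{equation}
The first bound follows from $16\mu\ge\frac{25}3-\frac{34}3t+26t^2$. The second follows from $16\mu_1-56t^3=r(9-3t+23t^2-3t^3-18t^4)\ge6r$.

Put $\hat f=f/(1+t)$ and $\chi=sC(1+r-3s)_+/r$. Then
\[
\alpha_1=I+at(1+t)\kappa(\kappa\chi-2\hat f),\qquad \alpha_2=ub(1+t)(\hat f-\kappa\chi).
\]
The right side of \eqref{eq:Q2} is positive definite if $R_1+R_2<\frac34$, where
\[
R_1=\frac{\alpha_1^2}{4\mu(1+t)^2},\qquad R_2=\frac{tr(\hat f-\kappa\chi)^2}{\nu}.
\]

\emph{Estimate of $R_2$.} The function $f$ decreases with $s$. Its value at $s=0$ gives $\hat f\le\frac12$, and its value at $s=\frac12$ gives $f\ge0.267-0.379t$. For $t\ge0.8$ we have $s\le0.41$, and so $f\ge0.35-0.2t$. Thus $\hat f\ge0$, except possibly for $0.7\le t\le0.8$, where $\hat f\ge-0.03$.

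From $C\le1+s/2$ we get
\begin{equation}\label{eq:chi}
r\chi\le s\big(1+r-\tfrac12(5-r)s\big)_+,\qquad\text{hence}\qquad \chi\le\chi_0:=\frac{(1+r)^2}{r(10-2r)} .
\end{equation}
We have $\chi_0\le\frac12$ for $t\le\frac12$, and $\chi_0$ increases with $t$ for $t\ge\frac12$. The product $tr\chi_0^2$ increases on $[0.8,0.9]$. For $t\ge0.9$ we use $s/r\le\frac52$ and the first inequality in \eqref{eq:chi}:
\[
tr\chi^2\le\tfrac52ts(1+r-2.45s)_+^2\le0.1512\,t(1+r)^3\le0.1812 .
\]
This gives the following bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $\chi\le$ & $tr(\hat f-\kappa\chi)^2\le$ & $\nu\ge$ & $R_2\le$\\
\hline
$[0,0.5]$ & $0.5$ & $0.0625$ & $0.230$ & $0.272$\\
$[0.5,0.7]$ & $0.6$ & $0.0900$ & $0.260$ & $0.347$\\
$[0.7,0.8]$ & $0.75$ & $0.1278$ & $0.322$ & $0.397$\\
$[0.8,0.9]$ & $1.24$ & $0.1380$ & $0.369$ & $0.374$\\
$[0.9,1)$ & & $0.1812$ & $0.426$ & $0.426$\\
\hline
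\end{tabular}
\end{center}

\emph{Estimate of $R_1$ for $t\le\frac12$.} Here $0\le I\le\frac{17}{32}a$ and $-1\le\kappa\chi-2\hat f\le\frac12$. So $|\alpha_1|\le\frac{29}{32}a$. By \eqref{eq:mu}, $R_1\le0.467$, and $R_1+R_2<\frac34$.

\emph{Estimate of $R_1$ for $t\ge\frac12$.} Lemma~\ref{lem:coeff}(iv) gives
\[
\alpha_1/a\ge-\tfrac12(2t-1)-\tfrac12t(4t-3)_+-t(1+t)\ge-3t^2 .
\]
If $t\le0.9$, the table also gives
\[
\alpha_1/a\le\tfrac12t(3-4t)_++t(1+t)(\chi+2\hat f_-)\le3t^2 .
\]
Whenever $|\alpha_1|\le3at^2$, \eqref{eq:mu} yields $R_1\le9t/(14(1+t))<0.322$. Again $R_1+R_2<\frac34$.

It remains to treat $t\ge0.9$ with $\alpha_1>0$. There $I\le0\le D$, so $\alpha_1\le T^2\sigma\beta$ and $|\alpha_1\zeta\xi|\le T^2\beta|w|\xi^2$. We have $\beta\le a\sigma(2-t)$ and $\sigma|w|\le F/(2\sqrt\gamma)\le F/\sqrt2$. Therefore
\[
T^2\beta|w|\le\frac{t(2-t)(1+t)^{3/2}(4+t)}{4\sqrt2}\le\frac52<\frac72t^3\le\mu .
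\]
The term $\alpha_1\zeta\xi$ is absorbed by $\mu\xi^2$, and $R_2<\frac34$ finishes the proof.
\end{proof}

\subsection{The region $s\ge1/2$}

\begin{proposition}\label{prop:II}
If $s\ge\frac12$ and $(\xi,\eta,\zeta)\neq0$, then $\mathcal Q>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:hill}, we have $t\le\frac34$ and $s\le0.895$.

\emph{The coefficient of $\eta^2$ is at least $0.46$.} Since $(2s-1)(1+s)\le s(3s-1)$ and $\delta(s+t)=F-\Lambda-|w|^2$, this coefficient is at least
\[
M_{22}-(3s-1)(F-\Lambda)+(3s-1)|w|^2-|w||B_y| .
\]
Minimizing over $|w|$ bounds it below by
\[
N(s,t)=N_0(s)+\tfrac14t(7s^3+s^2+3s-3)+\tfrac12t^2(2s-1)-\tfrac14\psi(1+t)(3s-2+t)^2,
\]
where
\[
N_0=E+\tfrac14(7s^3+s^2-9s+3),\qquad \psi=\frac{s(1+s)}{3s-1}\in[1,\tfrac32].
\]
We have $N_{tt}=2s-1-\frac32\psi(2s-1+t)\le0$, so it suffices to consider $t=0$ and $t=\frac34$.

On the intervals $[0.5,0.6]$, $[0.6,0.8]$ and $[0.8,0.9]$, the concave function $E$ is bounded below by $0.8$, $1.4-s$ and $1.92-1.65s$ respectively. Minimizing the three resulting cubics gives $N_0\ge0.59$. Since $\psi\le1.09$ for $s\ge0.7$, we have $\frac14\psi(3s-2)^2\le0.13$ throughout, and so $N(s,0)\ge0.46$. Next,
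\[
N(s,\tfrac34)\ge0.59+\tfrac3{16}(7s^3+s^2+3s-3)+\tfrac9{32}(2s-1)-\tfrac{21}{32}\big(3s-\tfrac54\big)^2 .
\]
The right side is concave on $[0.5,0.9]$ and exceeds $0.47$ at both ends.

\emph{Elimination of $\zeta$.} We have $f\le0.27$, by its value at $s=\frac12$. For a lower bound, write $f=3S-S^3-\frac32-(\frac52-3S)t$ and use $t\le2E-s\le2\sqrt2S-1+S^2$. Together with $2S^3\ge2S^2-S/2$, this gives
\[
f\ge1-5\sqrt2S+\big(6\sqrt2-\tfrac52\big)S^2+2S^3\ge1-7.572S+7.985S^2>-0.8 .
\]
Since $tr\le(1+t)^2/8$, it follows that $3D^2/2\lambda\le0.16$. Lemma~\ref{lem:coeff}(iv) gives $3I^2/4\lambda\le\frac{17}{60}(1-t+t^2)$. Hence the minimum over $\zeta$ of $\lambda\zeta^2+\zeta(I\xi+2D\eta)$ is
\[
-\frac{(I\xi+2D\eta)^2}{4\lambda}\ge-\tfrac{17}{60}(1-t+t^2)\xi^2-0.16\,\eta^2 .
\]

\emph{The remaining form in $(\xi,\eta)$.} Its $\eta^2$-coefficient is at least $0.3$. By Lemma~\ref{lem:coeff}(ii) and (iii), it is positive definite if
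\[
\mu_1-0.075r-\tfrac{17}{60}(1-t+t^2)-\tfrac43T^2n^2>0 .
\]
After multiplication by $48r$, the left side becomes
\[
9.8-64.6t+143.2t^2-t^3(14.4+175t-159t^2+90t^3).
\]
The last bracket is increasing, and is less than $95$ at $t=\frac34$. Finally, on $[0,\frac34]$,
\[
9.8-64.6t+143.2t^2-95t^3=(t-0.34)^2(78.6-95t)+0.71384-0.17t>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
If $(\xi,\eta,\zeta)\neq0$, then $K''>0$ by Propositions~\ref{prop:I} and~\ref{prop:II}. Otherwise \eqref{eq:hess} gives
\[
\tfrac12K''\ge|w^\bullet+Te_1w|^2+(P-|w_2A_2''|)e_1^2>0 .
\]
So the second fundamental form is definite at every regular point. For $c<-1$, Hadamard's theorem shows that the compact connected hypersurface $\Sigma_c$ bounds a convex body. These bodies contain the origin in their interiors and increase with $c$. The closure of their union is the body bounded by $\Sigma_{-1}$, which is therefore convex.
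\end{proof}

\section{Nearby Relative Equilibria}

Strict convexity degenerates at the singular points, so it need not survive a perturbation of the configuration. Dynamical convexity does survive. Index estimates near a saddle-center were used for a similar purpose in \cite{dPS,LS1}. We give a direct compactness argument.

\begin{theorem}\label{thm:open}
There is a neighbourhood $\mathcal U$ of $(\pi/4,\pi/4)$ such that, for every configuration in $\mathcal U$ and every $c<c_1$, the hypersurface $\Sigma_c$ is star-shaped and dynamically convex.
\end{theorem}

\begin{proof}
Take configurations converging to the standard one, and subcritical energies $c^{(j)}$. Denote the Hamiltonians \eqref{eq:K} by $K_j$ and the hypersurfaces by $\Sigma^j$. It suffices to prove the assertion for large $j$ along a subsequence.

The point $\boldsymbol z_*$ is a nondegenerate critical point of $K$ for $c=-1$. In local coordinates its quadratic part is
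\[
Q=|w|^2-\tfrac52(x-\ell)^2+\tfrac12y^2 ,
\]
of signature $(3,1)$. The corresponding equilibrium persists, so $\limsup c^{(j)}\le-1$.

If $c^{(j)}\to c\in(-\infty,-1)$, then $\Sigma^j$ is eventually strictly convex by Theorem~\ref{thm:convex}. If $c^{(j)}\to-\infty$, replace $z$ by $|c^{(j)}|^{-1/2}z$. Then $K_j\to|p|^2+|z|^2-1$ smoothly on compact sets, with the same conclusion. In both cases Theorem~\ref{thm:HWZ} applies.

Suppose that $c^{(j)}\to-1$. Then $K_j$ has a critical point $\boldsymbol z_j\to\boldsymbol z_*$, lying over some $(x_j,0)$, with $K_j(\boldsymbol z_j)>0$. Consider the rectangle $|x|\le x_j$, $s\le0.95$. On it $W$ decreases with $|y|$, and $W$ is negative on its boundary. So the Hill disk lies inside this rectangle, and $\Sigma^j$ accumulates only on $\Sigma_{-1}$.

If points of $\Sigma^j$ tend to $\boldsymbol z_*$, their directions from $\boldsymbol z_j$ subconverge to a vector $\boldsymbol v\neq0$ in the half-cone $\{Q\le0,\ dx\le0\}$. Their tangent spaces converge to the $Q$-orthogonal complement of $\boldsymbol v$. This has two consequences.

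First, $-\boldsymbol z_*$ lies in the interior of the half-cone, because $\Sigma_{-1}$ bounds a convex body with the origin in its interior. Hence $Q(\boldsymbol v,\boldsymbol z_*)>0$. So the radial field is transverse to $\Sigma^j$ near $\pm\boldsymbol z_*$. It is transverse elsewhere by Theorem~\ref{thm:convex}.

Second, $Q$ is positive semidefinite on the complement of $\boldsymbol v$, with kernel of dimension at most one. Its trace on every two-plane in that complement is therefore positive. By compactness and Theorem~\ref{thm:convex}, the right side of \eqref{eq:trace} has a positive lower bound on $\Sigma^j$, uniformly for large $j$.

Now suppose that each $\Sigma^j$ carries a periodic orbit with $\rho\le1$. By the last bound their periods are bounded. A subsequence converges either to a nonconstant periodic orbit in $\Sigma_{-1}$ or to one of $\pm\boldsymbol z_*$.

In the first case the limit has $\rho\le1$. Cut off the two singular points by intersecting the convex body with two large balls, and round the edges by a regularized maximum. This produces a strictly convex hypersurface which agrees with $\Sigma_{-1}$ near the orbit, contradicting Theorem~\ref{thm:HWZ}.

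In the second case, rescale the orbits about $\pm\boldsymbol z_j$ by their maximal distance from that point. The limit is a nonzero bounded solution of the linear system of $Q$, with $Q\le0$. Since $Q$ has signature $(3,1)$, this system is a saddle-center and $Q$ is positive definite on its center plane. All bounded solutions lie in that plane, so this is also a contradiction.
\end{proof}

\section{Retrograde Orbits and Global Surfaces of Section}

A periodic orbit \emph{encircles} a primary if it traces, with nonzero velocity, a simple closed curve around that primary in its Hill disk. It is \emph{retrograde} if it runs against the rotation of the primaries.

\begin{theorem}\label{thm:birkhoff}
After shrinking $\mathcal U$, the following holds for every configuration in $\mathcal U$, every $c<c_1$ and each primary.
\begin{enumerate}
\item[(i)] There is a retrograde orbit of energy $c$ encircling the primary.
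\item[(ii)] Every orbit of energy $c$ encircling the primary binds an open book of the regularized component $\mathbb RP^3$ whose pages are rational disk-like global surfaces of section. Its lift bounds a disk-like global surface of section in $\Sigma_c$.
\item[(iii)] The regularized component carries two or infinitely many simple periodic orbits, and one of them is elliptic or parabolic.
\end{enumerate}
In particular, this holds in the standard configuration for every $c<-1$.
\end{theorem}

\begin{proof}
(i) We adapt Birkhoff's shooting method. It requires that, on the Hill disk,
\begin{equation}\label{eq:shoot}
W_x/x<0,\qquad W_y/y<0,\qquad B>0\ \text{ for }z\neq0 .
\end{equation}
In the standard configuration this follows from \eqref{eq:signs} and $Z>0$. The two quotients are smooth. So \eqref{eq:shoot} persists in each of the three limits considered in the proof of Theorem~\ref{thm:open}, except possibly for $W_x$ near $(\pm\ell,0)$. There $W_{xx}>0>W_{yy}$. Hence $\{W_x=0\}$ is a curve on which $W$ is at most its critical value, which is negative. The Hill disk lies on the side of this curve where $xW_x<0$.

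Let $(0,y_*)$, with $y_*>0$, lie on the boundary of the Hill disk. For $0<y_0<y_*$, solve \eqref{eq:motion} from $(0,y_0)$ with velocity $(\sqrt W,0)$. While $\dot x>0$ and $y>0$ we have $\ddot y<0$, and consequently $\dot y<0$ and $\ddot x<0$ at positive times. There is therefore a first time at which $\dot x=0$ or $y=0$. Either zero is transverse, so the value of $\dot x-y$ at that time is continuous in $y_0$.

The solution with $y_0=0$ has $y<0<\dot x$ at small positive times. So this value is positive for $y_0$ near $0$. The solution with $y_0=y_*$ has $\dot x<0<y$ at small positive times. So the value is negative for $y_0$ near $y_*$. For some $y_0$, therefore, $\dot x$ and $y$ vanish together.

The resulting monotone arc meets both axes at right angles. Each reflection in an axis, combined with time reversal, preserves \eqref{eq:motion}. The reflected arcs form a clockwise simple closed curve, invariant under $z\mapsto-z$. Its image on the sphere is the required orbit.

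(ii) An encircling orbit lifts to a regular simple closed curve $\Gamma=-\Gamma$ in the $z$-plane. The torus of points of $\Sigma_c$ over $\Gamma$ splits $\Sigma_c$ into two solid tori. A meridian of the outer one is a circle $z=\mathrm{const}$, and a meridian of the inner one is a curve $\arg w=\mathrm{const}$. Since $\Gamma$ has turning number $\pm1$, the lifted orbit is a $(1,\pm1)$-curve on this Heegaard torus. It is unknotted, and links its push-off normal to the torus $\pm1$ times.

In the coordinates $(z,w)\in\mathbb C^2$, consider the vector field $(iw,-\frac i2\nabla W)$. It is tangent to $\Sigma_c$, nowhere parallel to the flow, and transverse to the torus along the orbit. So the self-linking number is $\pm1$. Bennequin's inequality \cite{Be} says that a transverse unknot in the tight three-sphere has self-linking number at most $-1$. Hence it equals $-1$.

The splitting descends to a genus-one Heegaard splitting of $\mathbb RP^3$. There the orbit is isotopic to the core of the outer solid torus. It is thus $2$-unknotted, and its self-linking number is $-1/2$. Theorems~\ref{thm:open} and~\ref{thm:HS} now give (ii).

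(iii) Theorem~\ref{thm:HS} gives two orbits, one of them elliptic or parabolic. If there are only finitely many orbits, then $\Sigma_c$ has exactly two by Theorem~\ref{thm:HWZ}, and so does its quotient.
\end{proof}

\section{Failure of Dynamical Convexity}

\begin{theorem}\label{thm:fail}
For any masses $m_1>m_2>0$ there are a configuration with these masses and an energy $c<c_1$ such that the regularized component around $\boldsymbol q_2$ is of contact type and carries a contractible hyperbolic orbit of Conley--Zehnder index $2$. In particular, no symplectic embedding makes its double cover strictly convex.
\end{theorem}

\begin{proof}
Take $\theta_2=\pi/2-\varepsilon$, and let $\theta_1$ be the small solution of $m_1\sin2\theta_1=m_2\sin2\varepsilon$. By \eqref{eq:RE}, $\omega\to\infty$ as $\varepsilon\to0$. Write $\Omega=m_2\cot d_2+R$. Then $dR(\boldsymbol q_2)=0$ by \eqref{eq:RE}, and $R(\boldsymbol q_2)=\omega^2/2+O(1)$. Near $\boldsymbol q_2$ we have $R/\omega^2\to(1-Z^2)/2$ smoothly.

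Put $\varrho=(m_2/\omega^2)^{1/3}$. Let $q=q_1+iq_2$ be the stereographic coordinate centered at $\boldsymbol q_2$ with $\varrho|q|=2\tan(d_2/2)$ and real axis along the meridian. Measure time in units of $1/\omega$, and set $c=-R(\boldsymbol q_2)+\omega^2\varrho^2h$.

As $\varepsilon\to0$, the rescaled metric becomes flat and the rescaled magnetic field $2Z$ tends to zero. The rescaled potential energy tends to $-1/|q|+q_1^2/2$. This limit is the diamagnetic Kepler problem, in which the instability of the orbit used below is well known \cite{FW}. After the substitution $q=(x+iy)^2$, the regularized Hamiltonians converge smoothly on compact sets to
\[
K_h=\tfrac18|p|^2+(x^2+y^2)\big(\tfrac12(x^2-y^2)^2-h\big)-1 .
\]

For $h=0$ there is a periodic orbit given by $y=p_2=0$ and $p_1^2/8+x^6/2=1$. Its normal variational equation is $\ddot y=\frac14x^4y$. The monodromy matrix of this equation has positive entries, so it is hyperbolic, and its unstable direction remains in one quadrant of the $(y,p_2)$-plane. The direction of the flow makes one turn in the $(x,p_1)$-plane. Hence $\rho=1$ and the index is $2$.

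The orbit persists for a fixed small $h<0$, and then for small $\varepsilon$. For $h<0$ the level $K_h^{-1}(0)$ is compact and star-shaped. These properties also persist.

It remains to show that $c<c_1$, that is, that $\Omega$ has no critical point in $\{\Omega\ge-c\}$. On this set,
\[
m_1\cot d_1+m_2\cot d_2\ge|h|m_2/\varrho+\tfrac12\omega^2Z^2+O(1).
\]
So each of its points is within $O(\varrho)$ of a primary. Near $\boldsymbol q_1$ we have $Z\ge\frac12$, and hence $d_1=O(\omega^{-2})$. The attraction of $\boldsymbol q_1$ is then at least of order $\omega^4$, while the other terms of $\nabla\Omega$ are $O(\omega^2)$. Near $\boldsymbol q_2$ the coordinate $q$ is bounded, and the radial derivative of the rescaled potential energy is at least $|q|^{-2}+o(1)$. Neither region contains a critical point.
\end{proof}

\section{Conclusions and Open Problems}

In the setting of \cite{AY}, and for all nearby motions of the primaries, the dynamics on each subcritical component reduces to an area-preserving map of a disk bounded by a retrograde orbit. We have not proved this for all configurations, and the neighbourhood $\mathcal U$ is not explicit. By Theorem~\ref{thm:fail}, a proof for all configurations cannot rest on dynamical convexity.

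Two questions remain open. The first is whether dynamical convexity holds for equal masses on a circle of any radius. The second is whether Birkhoff's conjecture survives in the examples of Section 7, where an orbit of index $2$ is not in itself an obstruction if it links the retrograde orbit. The convexity of $\Sigma_{-1}$ also supplies the main geometric input used in \cite{LS1} to construct finite energy foliations slightly above the first critical value.

\end{document}
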